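\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\X{\mathcal X}
\newcommand\g{\mathfrak g}
\newcommand\uu{\mathfrak u}
\newcommand\nn{\mathfrak n}
\newcommand\so{\mathfrak{so}}
\let\ph\varphi
\let\eps\varepsilon
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title{Subring subgroups and small elements in simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
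For doubly laced root systems, theorems of Stepanov and of Bak and Stepanov attach a subring
to every subgroup of a Chevalley group that contains the elementary group over a smaller ring.
For simply laced root systems no such description exists in general.

We replace the elementary group by an arbitrary Zariski dense subgroup $H$ of a simple algebraic
group of any type. Under mild restrictions on the characteristic, we determine exactly when every
overgroup of $H$ contains an elementary congruence subgroup over its own trace ring.
The criterion involves only three elements of $H$. In the symplectic group it holds as soon as
$H$ contains one fundamental $\SL_2(\Z)$. It also holds for every dense group of rational points
that satisfies a mixed identity.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a reduced irreducible root system $\Phi$ of rank $l\ge2$ and an algebraically closed
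field $F$. The characteristic of $F$ is $0$ or a prime $p>3$, with $p\nmid l+1$ if $\Phi=A_l$.
Let $\g$ be the simple Lie algebra of type $\Phi$ over $F$ and $G\le\Aut\g$ the adjoint group.
A subgroup of $\Aut\g$ is called \emph{dense} if its Zariski closure contains $G$.

For commutative rings $K\subseteq A$, the subring subgroup problem asks for the subgroups of the
Chevalley group $G(\Phi,A)$ that contain the elementary group $E(\Phi,K)$. The expected answer is
that each of them lies between $E(\Phi,R)$ and its normalizer for some subring $R$.
Nuzhin~\cite{Nuzhin} treated algebraic field extensions. Stepanov~\cite{Step12} treated arbitrary
$A$ when $\Phi$ is doubly laced and $2$ is invertible in $K$. Bak and Stepanov~\cite{BakStep}
settled type $C_l$, $l\ge3$, in characteristic $2$, where subrings must be replaced by form rings;
see~\cite{NuzhStep} for type $B_l$. In the opposite direction, for simply laced $\Phi$ and a field
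$K$ there are free products between $E(\Phi,K)$ and $G(\Phi,K[t])$, see~\cite{Step10}.

The positive results for arbitrary $A$ use an identity with constants and the full supply of root
elements in $E(\Phi,K)$. \emph{Here we drop the subgroup $E(\Phi,K)$ and find all dense groups whose
overgroups are governed by subrings.}

To state the result we need some terminology. Let $\X\subset\g$ be the $G$-orbit of a long root
vector, and let $\kappa$ be the invariant form with $\kappa(e_\alpha,e_{-\alpha})=1$ for long
$\alpha$. The automorphisms $\exp e$, $e\in\X$, are the \emph{long root elements}. The stabilizer of
the line $Fe$ in $G$ is a parabolic subgroup. Its unipotent radical $U_e=\exp\uu_e$ is a Heisenberg
group with center $\exp(Fe)$. An automorphism $h\ne1$ of $\g$ is called \emph{small} if
$$
\kappa(x,hx)=0\qquad\text{for all }x\in\X.
$$
Examples are noncentral involutions of symplectic groups, reflections of orthogonal groups, and
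the automorphism $x\mapsto-Jx^{\mathsf T}J^{-1}$ of $\mathfrak{sl}_{2n}$ with $J$ skew-symmetric.

The \emph{trace ring} $R$ of a dense group $H$ is the subring of $F$ generated by the traces of the
elements of $H$ on $\g$. Let $k$ be its fraction field. A \emph{lattice} is an $R$-submodule
$L\subseteq\g$ such that $kL$ is a $k$-form of the Lie algebra $\g$ and $L$ lies in a finitely
generated $R$-submodule of $kL$. Given an ideal $I$ of $R$ and $e,f\in\X\cap L$ with
$\kappa(e,f)\ne0$, let $E(L,I)$ be the group generated by $\exp(IL\cap\uu_e)$ and
$\exp(IL\cap\uu_f)$. We call $H$ \emph{standard} if
$$
E(L,I)\le H\le\{g\in\Aut\g\mid gL=L\}
$$
for some $L,e,f$ and some ideal $I\ne0$. If $kL$ is split, which is automatic in types $C_l$, $F_4$
and $G_2$, then such a group contains $x_\alpha(t)$ for all roots $\alpha$ and all $t$ in a
nonzero ideal of $R$ (Remark~\ref{split}).

\begin{ithm}\label{MAIN}
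For a dense subgroup $H\le\Aut\g$ the following are equivalent.
\begin{enumerate}
\item For every algebraically closed field $F'\supseteq F$, all subgroups of\/
$\Aut(\g\otimes F')$ containing $H$ are standard.
\item $H$ contains a small element, a long root element $\exp e$, and an element of
$U_e\setminus\exp(Fe)$.
\end{enumerate}
If $H$ has no small element, then one of these overgroups is the free product $H*\Z$.
\end{ithm}

The elements in (2) are not assumed to have any rationality or integrality property; the ring and
the congruence subgroup are both produced by the proof. The theorem covers simply laced types too.
For example, let $\SL_{2n}(\Z)\le H\le\SL_{2n}(\mathbb C)$, $n\ge2$, and let $H$ be closed under
transposition. Then the image of $H$, extended by the graph automorphism, is standard.

The third element in (2) is often present automatically.

\begin{ithm}\label{cases}
Let a dense group $H$ contain a small element $h$ and a long root element $\exp e$.
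Then $H$ and all its overgroups are standard in each of the following cases:
\begin{enumerate}
\item[(a)] $\Phi=G_2$;
\item[(b)] $h$ commutes with $\exp e$;
\item[(c)] $H$ contains $\exp f$ for some $f\in\X$ with $\kappa(e,f)=1$;
\item[(d)] the trace ring of $H$ is contained in $\Q$.
\end{enumerate}
\end{ithm}

In case (c) the two root elements generate an image of $\SL_2(\Z)$, which we call a
\emph{fundamental} $\SL_2(\Z)$. In type $C_l$ its central involution is small. Thus \emph{every
Zariski dense subgroup of\/ $\Sp_{2n}(F)$, $n\ge2$, containing a fundamental $\SL_2(\Z)$ has standard
image in the adjoint group}. The closest earlier results of this kind concern subgroups of
$\Sp_{2n}(\Z)$. They are Janssen's theorem on skew-symmetric vanishing lattices~\cite{Janssen} and
the arithmeticity criterion of Singh and Venkataramana~\cite{SV}.

A \emph{mixed identity} of $H$ is a nontrivial word $w\in H*\langle x\rangle$ such that $w(g)=1$ for
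all $g\in H$. Golubchik and Mikhalev~\cite{GolMikh}, Tomanov~\cite{Tomanov} and
Gordeev~\cite{Gordeev} determined which constants such identities require; see~\cite{AG} for recent
work. The next theorem shows that an identity can force the whole structure of the group.

\begin{ithm}\label{mixed}
Let $\operatorname{char}F=0$ and let $H\le G$ be a dense group with a mixed identity. Suppose that
$\Phi=G_2$, or that $H\le G(\Q)$ for some $\Q$-form of $G$. Then $H$ is standard.
In particular, a dense subgroup of infinite index in $G(\Z)$ has no mixed identity.
\end{ithm}

For the symplectic group the method also works over arbitrary commutative rings, with no density
assumption. Let $K\subseteq A$ be commutative rings with $1/2\in K$. Let $V=A^{2n}$ carry the
standard symplectic form, let $(e_1,e_{-1})=1$, and put $V'=\{e_1,e_{-1}\}^\perp$. For $u,v\in V$
denote by $u\cdot v$ the element $x\mapsto(u,x)v+(v,x)u$ of $\mathfrak{sp}_{2n}(A)$.
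Let $\Gamma=E_2(K)$ act on the plane spanned by $e_1,e_{-1}$. A \emph{level} is a Lie $K$-subalgebra
$Q\subseteq\mathfrak{sp}_{2n}(A)$ containing the corresponding $\mathfrak{sl}_2(K)$. Put
$$
M(Q)=\{m\in V'\mid e_1\cdot m\in Q\},\qquad
E(Q)=\langle\Gamma,\ 1+e_1\cdot m\mid m\in M(Q)\rangle,
$$
and let $N(Q)$ be the normalizer of $Q$ in $\Sp_{2n}(A)$.

\begin{ithm}\label{rings}
For every subgroup $H\le\Sp_{2n}(A)$ containing $\Gamma$ there is a level $Q$ such that
$E(Q)\le H\le N(Q)$. The module $M(Q)$, and hence $E(Q)$, is uniquely determined by $H$.
\end{ithm}

Normalizers of Lie subalgebras were used as upper bounds in this way by Gvozdevsky~\cite{Gv} for
overgroups of subsystem subgroups.

Two limitations should be noted. Characteristic $2$ is excluded, so the theorem of~\cite{BakStep}
is not a special case of ours. Also, outside the cases of Theorem~\ref{cases} we do not know whether
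the third element in Theorem~\ref{MAIN}(2) can be omitted.

\subsection*{Notation}
In a group, $[a,b]=aba^{-1}b^{-1}$. The action of $g\in\Aut\g$ on $x\in\g$ is written $gx$.
We often use the following principle without comment: a morphism from a variety to a vector space
has the same linear span on a dense subset as on the whole variety.

\section{Long root elements}\label{roots}

The facts recalled here follow from the Chevalley commutator formula and the Bruhat
decomposition~\cite{Steinberg}; for (P4) see~\cite{ABS}.

The $G$-module $\g$ is irreducible. The form $\kappa$ is nondegenerate and $\Aut\g$-invariant.
The set $\X$ is an irreducible cone with closure $\X\cup\{0\}$. For $x\in\X$ and $y\in\g$ we have
\begin{equation}\label{extremal}
[x,[x,y]]=-2\kappa(x,y)x,\qquad \exp x=1+\ad x+\tfrac12(\ad x)^2.
\end{equation}
The elements $\exp x$ generate $G$. Any two elements of $\X$ are simultaneously conjugate to root
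vectors. It follows that
\begin{equation}\label{comm}
[\exp x,\exp y]=\exp[x,y]\qquad\text{if }x,y\in\X\text{ and }\kappa(x,y)=0.
\end{equation}

Let $e,f\in\X$ with $\kappa(e,f)=1$. The associated coroot defines a grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_2=Fe$ and $\g_{-2}=Ff$, and $\ad[e,f]$ acts on $\g_i$ as
the scalar $i$. We write $x_i$ for the components of $x$. The subspaces $\g_{\ge i}$ depend only on
$e$. Put $\uu=\uu_e=\g_{\ge1}$, $U=U_e$ and $\bar\uu=\uu/Fe$. The image of $y\in\uu$ in $\bar\uu$ is
denoted by $\bar y$.

\begin{enumerate}
\item[(P1)] $e^\perp=\g_{\ge-1}$. The maps $\ad e\colon\g_{-1}\to\g_1$ and
$\ad f\colon\g_1\to\g_{-1}$ are bijective, and $\g_0$ acts faithfully on $\g_1$.
\item[(P2)] The rule $[y,y']=\langle y,y'\rangle e$ defines a nondegenerate alternating form on
$\bar\uu$. The map $y\mapsto\exp y=\sum_{i\le4}(\ad y)^i/i!$ is a bijection $\uu\to U$, and
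$$
\exp y\,\exp y'=\exp\bigl(y+y'+\tfrac12\langle y,y'\rangle e\bigr).
$$
\item[(P3)] $U$ is transitive on $\{x\in\X\mid\kappa(e,x)=1\}$.
\item[(P4)] The stabilizer of $Fe$ in $G$ is irreducible on $\bar\uu$ unless $\Phi=A_l$. In that
case $\bar\uu$ is a sum of two nonisomorphic irreducible modules, which are interchanged by the
outer automorphisms preserving $Fe$.
\end{enumerate}

The following lemma produces elements of $U$ from three long root elements. For integral
transvections, configurations of this kind are the basis of the criterion in~\cite{SV}.

\begin{lem}\label{three}
Let $e,v,w\in\X$, $[v,w]=0$ and $\kappa(e,v)=\kappa(e,w)$. Put $n=v-w$ and $g=\exp v\exp(-w)$.
Then $[n,e]\in\uu_e$ and
$$
\exp(\lambda ge)\exp(-\lambda g^{-1}e)=\exp(2\lambda[n,e])\qquad\text{for all }\lambda\in F.
$$
If $v\ne w$ and $\kappa(e,v)\ne0$, then $[n,e]\notin Fe$.
\end{lem}

\begin{proof}
By~\eqref{extremal} all monomials of degree $3$ in the commuting operators $\ad v,\ad w$ vanish.
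Hence $(\ad n)^3=0$ and $g^j=1+j\ad n+\frac{j^2}2(\ad n)^2$ for $j\in\Z$. As $\kappa(e,n)=0$, we have
$[n,e]\in\uu_e$ and $[e,[n,e]]=0$. The Jacobi identity then gives $[e,[n,[n,e]]]=0$. So $e$ commutes
with $g^2e$, that is, $g^{-1}e$ commutes with $ge$. The formula follows by applying the first two
sentences to this pair, because $ge-g^{-1}e=2[n,e]$.

For the last claim rescale so that $\kappa(e,v)=1$, and take $f=v$. By (P3) we have
$w=\exp(y+\mu e)f$ with $y\in\g_1$, so $n_{-1}=-[y,f]$. If $[n,e]\in Fe$, then $y=0$ by (P1).
Then $\kappa(v,w)=-\mu^2$. Commuting elements of $\X$ are orthogonal by~\eqref{extremal}, so $\mu=0$
and $v=w$.
\end{proof}

\section{The trace ring}\label{trace}

Let $H$ be a dense group containing $\exp e$, $e\in\X$, with trace ring $R$ and fraction field $k$.
Let $Q$ be the \emph{additive} subgroup of $\g$ generated by the orbit $He$. Put $L=RQ$ and
$\g_k=kQ$. The existence of an invariant lattice goes back to Vinberg~\cite{Vinberg}. What we need is
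that $Q$ itself contains a multiple of $L$. The argument is a form of Razmyslov's trace
identity~\cite{Razmyslov}.

\begin{lem}\label{ideal}
The module $L$ is an $H$-invariant lattice, $2\kappa(L,L)\subseteq R$, and
$\Delta L\subseteq Q$ for some nonzero $\Delta\in R$.
\end{lem}

\begin{proof}
For $u\in He$ the operators $2\ad u=\exp u-\exp(-u)$ and $(\ad u)^2=\exp u+\exp(-u)-2$ are integral
combinations of elements of $H$. By~\eqref{extremal},
$2\kappa(u,gu)=-\tr\bigl(g(\ad u)^2\bigr)\in R$ for $g\in H$. Thus $2\kappa(L,L)\subseteq R$.

Choose a basis $b_1,\dots,b_d$ of $\g$ in $He$ and put $\Delta=\det\bigl(2\kappa(b_i,b_j)\bigr)\ne0$.
Cramer's rule gives $\Delta L\subseteq\sum Rb_i\subseteq L$. Also $2[Q,Q]\subseteq Q$.
So $L$ is a lattice, and it is clearly invariant.

For $u\in He$ and $v\in Q$ we have $2\kappa(u,v)u=-(\ad u)^2v\in Q$. Applying $H$, we get
$2\kappa(u,v)Q\subseteq Q$. Let $D$ be the additive group generated by the determinants
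$$
\delta(v_1,\dots,v_d)=\det\bigl(2\kappa(b_i,v_j)\bigr),\qquad v_j\in Q.
$$
Then $DQ\subseteq Q$ and $\Delta\in D$. Since $\delta$ is an alternating $d$-linear form,
$$
\tr(g)\,\delta(v_1,\dots,v_d)=\sum_j\delta(v_1,\dots,gv_j,\dots,v_d).
$$
Hence $RD\subseteq D$, and $\Delta RQ\subseteq Q$.
\end{proof}

\section{Small elements}\label{small}

We first recall why small elements are necessary. The argument is that
of~\cite{GolMikh,Tomanov,Gordeev}; we include it because our constants may be outer automorphisms.

\begin{lem}\label{free}
Let $H$ be a dense group and $V$ a nontrivial rational $GH$-module, irreducible over $G$, with a
nondegenerate invariant symmetric form. Let $\mathcal Y$ be the $G$-orbit of a highest weight vector.
Suppose that for every $c\in H\setminus\{1\}$ the function $(y,cy)$ is not identically zero on
$\mathcal Y$. Then no nontrivial word $w\in H*\langle x\rangle$ is identically $1$ on $G$.
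\end{lem}

\begin{proof}
We may assume that $w=c_0x^{\eps_1}c_1\cdots x^{\eps_m}c_m$, where $m\ge1$, $\eps_i=\pm1$, and
$c_i\ne1$ whenever $\eps_i\ne\eps_{i+1}$. Substitute $x=a\chi(t)b$, where $a,b\in G$ and $\chi$ is a
regular dominant cocharacter. Let $v^+,v^-$ be highest and lowest weight vectors with $(v^+,v^-)=1$.
Put $y_1=av^+$ and $y_{-1}=b^{-1}v^-$; this is an arbitrary pair in $\mathcal Y\times\mathcal Y$.

On $V$ the leading term of $x^\eps$ is $t^\nu$ times the operator $z\mapsto(y_{-\eps},z)y_\eps$, for a
fixed $\nu>0$. So the coefficient of $t^{m\nu}$ in $w$ is a nonzero operator multiplied by
$\prod_{i=1}^{m-1}(y_{-\eps_i},c_iy_{\eps_{i+1}})$. No factor vanishes identically. For
$\eps_i\ne\eps_{i+1}$ this is the hypothesis, and otherwise it holds because $\mathcal Y$ spans $V$.
As $\mathcal Y\times\mathcal Y$ is irreducible, the product is not identically zero.
\end{proof}

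From here to the end of Section~\ref{parabolic}, $H$ is a dense group containing $\exp e$ and a small
element $h$. Let $\tilde G=GH$ be its Zariski closure and $\tilde P$ the stabilizer of $Fe$ in
$\tilde G$. Let $C$ and $\tilde C$ be the conjugacy classes of $h$ in $H$ and in $\tilde G$. Their
elements are small, and $C$ is dense in $\tilde C$. Denote by $N$ the additive group generated by
$Ce$, and by $\nn$ its linear span over $F$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item $\tilde P$ is irreducible on $\bar\uu$.
\item $hx\notin Fx$ for $x$ in a nonempty open subset of $\X$.
\item $\nn$ is $\tilde P$-invariant, $\nn\subseteq\g_{\ge-1}$ and $\nn\not\subseteq Fe$.
\item If $\nn\subseteq\g_{\ge0}$, then $[x,cx]=0$ for all $x\in\X$ and $c\in\tilde C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (P4) it suffices to show that $h$ is outer if $\Phi=A_l$. In this case $\X$ consists of the
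operators $x=v\otimes\ph$ with $\ph(v)=0$. For a matrix $c$ we have
$\kappa(x,cxc^{-1})=\ph(cv)\ph(c^{-1}v)$. If this vanishes on the irreducible variety $\X$, then so
does one of the factors, and $c$ is scalar.

(2) Otherwise $\X$ lies in a single eigenspace of $h$. Then $h$ is a scalar automorphism, so $h=1$.

(3) The space $\nn$ is spanned by $\tilde Ce$, so it is $\tilde P$-invariant and orthogonal to $e$.
The last claim follows from (2).

(4) For $c\in\tilde C$ we have $[ce,e]\in Fe$. Since $\ad(ce)$ is nilpotent, $[ce,e]=0$.
Now conjugate by $G$.
\end{proof}

The next lemma brings the whole trace ring into play.

\begin{lem}\label{span}
For every $c\in C$ there is a nonzero $r\in R$ with $rR\,ce\subseteq N+Fe$.
\end{lem}

\begin{proof}
Put $\theta(c,v)=[v,ce]-c[v,e]$. For $c\in\tilde C$ and $v\in\X$ let $c_t=\exp(tv)\,c\exp(-tv)$.
Then $\psi(t)=c_te$ is a polynomial of degree at most $4$, and $\psi'(t)=\theta(c_t,v)$.
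If $c\in C$ and $v\in He$, then $\psi(\Z)\subseteq N$, so
$$
12\,\theta(c,v)=8\bigl(\psi(1)-\psi(-1)\bigr)-\bigl(\psi(2)-\psi(-2)\bigr)\in N.
$$
Since $\theta$ is linear in $v$, Lemma~\ref{ideal} gives
\begin{equation}\label{theta}
12\Delta R\,\theta(c,v)\subseteq N\qquad(c\in C,\ v\in He).
\end{equation}

Let $W$ be the $F$-span of the vectors $\theta(c,v)$ in~\eqref{theta}. By density it contains
$\theta(c,v)$ for all $c\in\tilde C$ and $v\in\g$. Thus every polynomial $\psi$ above has zero
derivative modulo $W$. As the characteristic is $0$ or greater than $4$, it is constant modulo $W$.
The long root elements generate $G$, so $gcg^{-1}e\equiv ce\pmod W$ for all $g\in G$.
Taking for $g$ the values of the coroot that defines the grading, we get
$$
\sum_it^{i-2}(ce)_i\equiv ce\pmod W\qquad\text{for all }t\in F^*.
$$
Hence $(ce)_i\in W$ for $i\ne2$, that is, $ce\in W+Fe$.

For $c\in C$ the vectors $ce$, $e$ and the generators of $W$ all lie in the $k$-form $\g_k$.
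So $ce$ is a $k$-linear combination of $e$ and these generators. Clear denominators and
apply~\eqref{theta}.
\end{proof}

\section{Inside a parabolic subgroup}\label{parabolic}

By (P2) the set $B=\{\bar y\mid y\in\uu,\ \exp y\in H\}$ is an additive subgroup of $\bar\uu$.
Commutators in $U$ show that
\begin{equation}\label{center}
\exp(\langle b,b'\rangle e)\in H\qquad\text{for all }b,b'\in B.
\end{equation}
We distinguish three cases:
$$
\text{(I) }\nn\not\subseteq\g_{\ge0};\qquad\text{(II) }\nn\subseteq\uu;\qquad
\text{(III) }\nn\subseteq\g_{\ge0},\ \nn\not\subseteq\uu.
$$

\begin{lem}\label{extract}
In cases \textup{(I)} and \textup{(II)} we have $B\ne0$. Whenever $B\ne0$, there is $e'\in\X$ with
$\exp(Re')\subseteq H$.
\end{lem}

\begin{proof}
Define a linear map $\ph\colon\nn\to\bar\uu$ by $\ph(x)=\overline{[e,x]}$ in case (I) and by
$\ph(x)=\bar x$ in case (II). Then $\ph(ce)\in B$ for $c\in C$; in case (I) this follows
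from~\eqref{comm}. By (P1) and Lemma~\ref{basic}, $\ph(\nn)$ is a nonzero $\tilde P$-submodule, so it
equals $\bar\uu$. Hence $\lambda=\langle\ph(ce),\ph(c'e)\rangle\ne0$ for some $c,c'\in C$.
The formula for $\ph$ kills $e$, so Lemma~\ref{span} gives $rR\,\ph(ce)\subseteq B$ with $r\ne0$.
By~\eqref{center} we may take $e'=r\lambda e$.

Consider case (III). Every $x\in Ce$ commutes with $e$ and is orthogonal to $\uu$. So $\exp x$ fixes
$e$ and sends $y\in\uu$ to $y+[x,y]$. It follows that $[N,B]\subseteq B$. By (P1) the space $\nn$ acts
nontrivially on $\bar\uu$. The vectors it annihilates form a proper $\tilde P$-submodule, so no nonzero
vector is annihilated.

Take $0\ne b\in B$ and $c\in C$ with $[ce,b]\ne0$. By Lemma~\ref{span} a nonzero multiple $\bar y$ of
$[ce,b]$ satisfies $R\bar y\subseteq B$. Choose $x\in Ce$ such that $z=[x,y]$ has $\bar z\ne0$.
Then $\bar z\in B$. If $\langle y,z\rangle\ne0$, we finish by~\eqref{center}.

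Suppose that $[y,z]=0$. Then $x+tz=\exp(-ty)x\in\X$ for all $t\in F$. Since $\X\cup\{0\}$ is a closed
cone, $z\in\X$. For each $s\in R$ the group $H$ contains an element $\exp(sy+\mu e)$, and
$$
[\exp x,\exp(sy+\mu e)]=\exp(sy+sz+\mu e)\exp(-sy-\mu e)=\exp(sz).
$$
So we may take $e'=z$.
\end{proof}

\begin{lem}\label{full}
If\/ $\exp(Re)\subseteq H$, then $H$ is standard.
\end{lem}

\begin{proof}
Let $Y$ be the set of $y\in\uu\cap\g_k$ with $\exp(Ry)\subseteq H$. We claim that its image spans
$\bar\uu$. In case (I) formula~\eqref{comm} shows that $[e,ce]\in Y$ for all $c\in C$, and we saw
above that these vectors span $\bar\uu$.

In the other cases $[v,cv]=0$ for all $v\in\X$ and $c\in\tilde C$. Put
$$
a=2\kappa(e,v),\qquad b=2\kappa(e,cv),\qquad y(v,c)=2[\,bv-a\,cv,\ e\,]\in\uu.
$$
Let $v\in He$, $c\in C$ and $ab\ne0$. Then $a,b\in R$ by Lemma~\ref{ideal}, so $\exp(bv)$ and
$\exp(a\,cv)$ lie in $H$. Lemma~\ref{three}, applied to $e$, $bv$, $a\,cv$, gives $y(v,c)\in Y$.
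Such pairs $(v,c)$ are dense in $\X\times\tilde C$. The span of all the vectors $y(v,c)$ is
$\tilde P$-invariant. It is not contained in $Fe$, by Lemma~\ref{basic}(2) and the last assertion of
Lemma~\ref{three}. The claim now follows from Lemma~\ref{basic}(1).

Choose $y_1,\dots,y_m\in Y$ so that $e,y_1,\dots,y_m$ is a basis of $\uu$. After multiplying the
$y_i$ by a nonzero element of $R$, we may assume that $\langle y_i,y_j\rangle\in2R$. Then (P2) gives
$$
\exp(Re+Ry_1+\dots+Ry_m)\subseteq H.
$$
Since $L$ is a lattice, there is a nonzero $r\in R$ with $rL\cap\uu\subseteq Re+\sum Ry_i$.
Finally, choose $g\in H$ with $\kappa(e,ge)\ne0$ and put $f=ge$. As $gL=L$, conjugation by $g$ gives
$\exp(rL\cap\uu_f)\subseteq H$. Thus $E(L,rR)\le H$.
\end{proof}

\begin{lem}\label{nonzero}
In each of the cases \textup{(a)--(d)} of Theorem~\ref{cases} we have $B\ne0$.
\end{lem}

\begin{proof}
By Lemma~\ref{extract} we may assume that we are in case (III).

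(a) In $G_2$ no two long roots are orthogonal. So an element of $\X$ commuting with $e$ lies in $\uu$,
and case (III) does not occur.

(b), (d) Choose $v\in He$ such that $hv\notin Fv$ and both $a=\kappa(e,v)$ and $b=\kappa(e,hv)$ are
nonzero. In case (b) we have $he=e$, so $a=b$. In case (d) we have $a,b\in\Q$. Either way $ma=m'b\ne0$
for some integers $m,m'$. Apply Lemma~\ref{three} to $e$, $mv$, $m'hv$ with $\lambda=1$.

(c) Use the grading defined by $e,f$. The element $j=(\exp e\,\exp(-f)\exp e)^4$ is trivial, while its
square root $\iota=(\exp e\,\exp(-f)\exp e)^2\in H$ acts on $\g_i$ as $(-1)^i$.

Some $x\in Ce$ has $x_1\ne0$. Indeed, otherwise all of $\nn$ has zero component in $\g_1$. For
$x\in\nn$ and $y\in\g_1$ this component of $\exp(y)x\in\nn$ is $[y,x_0]$. Then $x_0=0$ by (P1),
contrary to (III).

The element $\iota$ is central in a Levi subgroup, so $u=\exp(-x)\exp(\iota x)\in H\cap U$.
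Put $\eta=[e,f]$. Then $\kappa(x,\eta)=\kappa([x,e],f)=0$, whence
$$
\exp(x)\eta\equiv\eta-x_1,\qquad\exp(\iota x)\eta\equiv\eta+x_1\pmod{Fe}.
$$
If $u$ belonged to $\exp(Fe)$, these two vectors would agree modulo $Fe$. So $B\ne0$.
\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Density and condition (2) pass to overgroups and survive field extension. A dense group satisfying
(2) is standard by Lemma~\ref{extract} and Lemma~\ref{full}, the latter applied with $e'$ in place of
$e$. So (2) implies (1).

Assume (1). Then $H$ itself is standard. The space $\uu_e=[e,\ker(\ad e)^2]$ is defined over $k$, so
it is spanned by $IL\cap\uu_e$. After rescaling $e$, this gives the last two elements in (2).

Suppose that $H$ has no small element. Let $F'$ be the algebraic closure of the function field $F(G)$
and $x\in G(F')$ the generic point. Lemma~\ref{free} for $V=\g$ shows that $H'=\langle H,x\rangle$ is
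the free product $H*\Z$. It remains to show that $H'$ is not standard.

If it were, with trace ring $R'$ and data $L,I,e$, then $\exp(IL\cap\uu_e)$ would generate a
nonabelian nilpotent subgroup of $H'$. By the Kurosh subgroup theorem this subgroup is conjugate into
$H$. So for some conjugate $e'$ of $e$ the operators $2t\ad e'=\exp(te')-\exp(-te')$, $t\in I$, are
all defined over $F$. Then ratios of nonzero elements of $I$ lie in $F$, and $R'\subseteq F$. This is
impossible, since $\tr x$ is a nonconstant function on $G$.
\end{proof}

Theorem~\ref{cases} follows at once from Theorem~\ref{MAIN} and Lemma~\ref{nonzero}.

\begin{rem}\label{split}
Let $H$ be standard. The $k$-form $kL$ has a rational parabolic subalgebra, the stabilizer of $Fe$.
In types $C_l$, $F_4$, $G_2$ Tits' tables~\cite{Tits} show that this forces $kL$ to be split.
If $kL$ is split, choose a split maximal torus preserving $Fe$ and $Ff$. Then $H$ contains
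$x_\alpha(I_1)$ for all roots $\alpha$ of nonzero degree and some ideal $I_1\ne0$. By (P1) a root
$\gamma$ of degree $0$ is a sum of roots of degrees $1$ and $-1$. In the commutator formula for these
two roots, every factor other than $x_\gamma$ has nonzero degree. Hence $x_\gamma(6I_1^2)\subseteq H$.
\end{rem}

\section{Mixed identities}

In this section $\operatorname{char}F=0$ and $H\le G$ is a dense group with a mixed identity.
By density the identity holds on all of $G$. The first lemma is essentially due to
Tomanov~\cite{Tomanov} and Gordeev~\cite{Gordeev}.

\begin{lem}\label{constants}
The root system is not simply laced and $H$ contains a small element. If $\Phi\ne B_l$, then $H$
contains a long root element. If $\Phi=B_l$, so that $G=\SO(V)$, then the small element is minus a
reflection and $H$ contains an element $1+S$ with $S\ne0$, $S^2=0$.
\end{lem}

\begin{proof}
Let $V_0$ be the irreducible module whose highest weight is a dominant root, long or short.
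Let $Z$ be the set of $c\in G$ with $(y,cy)=0$ for all highest weight vectors $y$, in the sense of
Lemma~\ref{free}. It is closed and conjugation invariant, so it contains the semisimple parts of its
elements. By Lemma~\ref{free} it contains a nontrivial element of $H$.

Let $\gamma$ be a root of the chosen length and $v\in V_0$ a nonzero vector of weight $-\gamma$.
It generates a three-dimensional module over the $\SL_2$ of $\gamma$. For $s$ in the maximal torus and
$y=x_\gamma(1)v$, the number $(y,sy)$ is a nonzero multiple of $2-\gamma(s)-\gamma(s)^{-1}$.
Also $(v,sx_\gamma(1)v)\ne0$. Therefore
$$
s\in Z\ \Longrightarrow\ \gamma(s)=1,\qquad\text{and}\qquad sx_\gamma(1)\notin Z.
$$

First take the long root. We get a small element $h=su\in H$, in Jordan decomposition, and we may
assume that $s$ lies in the torus. All long roots are trivial on $s$. Every short root is
nonorthogonal to a long one, so every simple factor of the connected centralizer of $s$ has a long
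root of $\Phi$. If $u\ne1$, the closure of its class in this centralizer contains some $x_\gamma(1)$
with $\gamma$ long, which is impossible. So $h=s\ne1$. Hence the long roots do not generate the root
lattice, and in type $B_l$ the element $-h$ is a reflection.

Now take the short root. The short roots generate the root lattice. So we get a unipotent element
$d\ne1$ of $H$ whose class has no short root element in its closure. We use the closure order on
unipotent classes~\cite{Spaltenstein}. In types $C_l$, $F_4$, $G_2$ the only such class is that of long
root elements. In type $B_l$ such classes have no Jordan block of size greater than $2$.
\end{proof}

\begin{lem}\label{typeB}
If $V$ is an odd-dimensional quadratic space over $\Q$ and $H\le\SO(V)(\Q)$, then $H$ contains a long
root element.
\end{lem}

\begin{proof}
Write $a\wedge b$ for the operator $x\mapsto(b,x)a-(a,x)b$. For isotropic $\ell$ and
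$x\in\ell^\perp$ put $E(\ell,x)=\exp(\ell\wedge x)$. This is additive in $x$. It is a long root element
if $x$ is isotropic and not proportional to $\ell$.

Let $d=1+S$ be as in Lemma~\ref{constants}. The operator $S$ is skew, so its rank is even. If the rank
is $2$, then $d$ is a long root element. Assume that it is at least $4$. The group $\pm H$ contains the
reflections $\sigma_r$ for a Zariski dense set of rational lines $Fr$. With $\rho=2/(r,r)$ we have
\begin{equation}\label{reflect}
\sigma_rS\sigma_r=S-\rho\,Sr\wedge r,\qquad [d,\sigma_r]=E(Sr,\rho r).
\end{equation}

Choose three such vectors $r_1,r_2,r_3$. Put $\ell_i=Sr_i$, $\omega_{ij}=(\ell_i,r_j)$ and
$r_0=\omega_{23}r_1+\omega_{31}r_2+\omega_{12}r_3$. We may require that the $\ell_i$ are linearly
independent, that $\omega_{ij}\ne0$ for $i\ne j$, and that $(r_0,r_0)\ne0$. Each of these is a
nonempty open condition; for the last one take $\omega_{12}\ne0$ and $r_3$ anisotropic and orthogonal
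to $\ell_1,\ell_2$.

Let $W$ be the six-dimensional span of the $r_i$ and $\ell_i$, $i=1,2,3$. The vector $z=Sr_0$ is
orthogonal to $W$. The subspace $W_2=\langle r_1,r_2,\ell_1,\ell_2\rangle$ is nondegenerate. Adding to
$r_0$ a combination of $\ell_1,\ell_2$, we get a vector $r'\perp W_2$ with $(r',r')=(r_0,r_0)$.
So $\bar W=W/Fz=W_2\perp Fr'$ is nondegenerate of dimension $5$. The group
$\Lambda=\langle d,\sigma_{r_1},\sigma_{r_2},\sigma_{r_3}\rangle$ preserves $W$ and fixes $z$.
On $\bar W$ the operator $S$ induces a long root vector $e$, a multiple of $\ell_1\wedge\ell_2$.

The image of $\Lambda$ in $\Aut\so(\bar W)$ is dense. Indeed, the Lie algebra $\mathfrak h$ of its
closure contains $e$. This vector lies in one summand of
$\so(W_2)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. By~\eqref{reflect} its conjugates under
$\sigma_{r_1}$ and $\sigma_{r_2}$ are nonproportional nilpotent elements, and they lie in the other
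summand. So $\mathfrak h$ contains both summands. The subalgebra $\so(W_2)$ is maximal in
$\so(\bar W)$. It is not normalized by $\sigma_{r_3}$, since the image of $r_3$ lies neither in $W_2$
nor in $W_2^\perp$. Hence $\mathfrak h=\so(\bar W)$.

Apply Lemma~\ref{nonzero}(d) to this image. After squaring to remove a sign, we obtain $g\in\Lambda$
that acts on $\bar W$ as $\exp(\ell'\wedge r'+\lambda e)$ with
$0\ne\ell'\in\langle\ell_1,\ell_2\rangle$. Choose $i\in\{1,2\}$ with $\ell'\notin F\ell_i$, so that
$(\ell',r_i)\ne0$. Put $\ell=\ell_i$ and $x=2r_i/(r_i,r_i)$. Then $g\ell=\ell+\mu z$ for some $\mu$, and
$(g-1)^2x$ is congruent modulo $z$ to a nonzero multiple of $\ell'$. By~\eqref{reflect},
$$
E_j=g^jE(\ell,x)g^{-j}=E(\ell+j\mu z,\ g^jx)\in H\qquad(j\in\Z).
$$
All the vectors $g^jx$ are orthogonal to $\ell$ and $z$. If $\mu=0$, then
$E_0E_1^{-2}E_2=E(\ell,(g-1)^2x)$ is a long root element. If $\mu\ne0$, then
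$$
[E_0,E_j]=\exp\bigl(j\mu\,(x,g^jx)\,z\wedge\ell\bigr).
$$
Here $(x,g^jx)$ is a polynomial in $j$ that does not vanish at $0$. So for some $j$ this commutator is
a long root element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
Every adjoint $\Q$-group of type $B_l$ is of the form $\SO(V)$. By the two lemmas, $H$ contains a small
element $h$ and a long root element. It is standard by Theorem~\ref{cases}(a) or (d).

Now let $H\le G(\Z)$. Then $H$ meets some $U_e(\mathbb R)$ in a discrete Zariski dense subgroup, hence
in a lattice. For a suitable $x\in He$ the stabilizers of $Fx$ and $Fhx$ are distinct real parabolic
subgroups, and they are not opposite because $\kappa(x,hx)=0$. So the real rank is at least $2$.
Benoist and Miquel~\cite{BM} proved that a discrete Zariski dense subgroup of a simple real algebraic
group of real rank at least $2$ is a lattice if it contains a lattice in the unipotent radical of a
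proper parabolic subgroup. Therefore $H$ has finite index in $G(\Z)$.
\end{proof}

\section{Overgroups of $E_2(K)$ in the symplectic group}

We use the notation of Theorem~\ref{rings}. In this section $e=e_1$ and $f=e_{-1}$ are vectors, and
$\Pi=Ae\oplus Af$. For $v\in V$ write $v=v_\Pi+v'$ with $v'\in V'$. Put
$T_v(\lambda)=1+\frac\lambda2\,v\cdot v$. The group $\Gamma$ is generated by $T_e(K)$ and $T_f(K)$.
It contains the involution $h$ equal to $-1$ on $\Pi$ and to $1$ on $V'$.

If $\xi^2=0$, then conjugation by $1+\xi$ is $1+\ad\xi+\frac12(\ad\xi)^2$. Hence $E(Q)\le N(Q)$ for
every level $Q$. The elements $T_e(1)-1$ and $T_f(1)-1$ generate all matrix units on $\Pi$. So the
$(-1)$-eigenspace of $h$ in $Q$ is
\begin{equation}\label{odd}
Q^-=e\cdot M(Q)\oplus f\cdot M(Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rings}]
Let $Q$ be the $K$-span of the elements $v\cdot v$, $v\in He$. It is $H$-invariant and contains
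$\mathfrak{sl}_2(K)$. Comparing conjugation by $T_v(1)$ and by $T_v(-1)$ shows that
$[v\cdot v,Q]\subseteq Q$. So $Q$ is a level and $H\le N(Q)$.

The module $Q^-$ is spanned by the elements $v_\Pi\cdot v'$. Since $He$ is $\Gamma$-invariant,
\eqref{odd} shows that $M(Q)$ is spanned over $K$ by the vectors $(v,e)v'$, $v\in He$.
For such $v$ and $\lambda\in K$ we have $(v,hv)=0$, and
$$
g=T_v(\lambda)T_{hv}(-\lambda)=1+2\lambda\,v_\Pi\cdot v'\in H.
$$
Then $g^{\pm1}e=e\pm m$, where $m=2\lambda(v,e)v'$. Consequently
$$
1+2\,e\cdot m=T_{e+m}(1)T_{e-m}(-1)\in H.
$$
Thus the set $M_0=\{m\in V'\mid1+e\cdot\lambda m\in H\text{ for all }\lambda\in K\}$ contains the
generators of $M(Q)$. For $m,m'\in V'$ we have
$$
(1+e\cdot m)(1+e\cdot m')=\bigl(1+e\cdot(m+m')\bigr)T_e\bigl((m,m')\bigr),\qquad
[1+e\cdot m,\,1+e\cdot m']=T_e\bigl(2(m,m')\bigr).
$$
As $1/2\in K$, these formulas show that $M_0$ is a $K$-module. Hence $E(Q)\le H$.

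Finally, let $Q$ be any level with $E(Q)\le H\le N(Q)$, and let $1+e\cdot m\in H$ with $m\in V'$.
This element sends $f$ to $f+m$, so $(f+m)\cdot(f+m)\in Q$. Then $2f\cdot m\in Q^-$, and $m\in M(Q)$
by~\eqref{odd}. Therefore $M(Q)=\{m\in V'\mid1+e\cdot m\in H\}$, which depends only on $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} N.~Avni, T.~Gelander, \emph{Mixed identities in linear groups --- effective version},
arXiv:2510.03492.

\bibitem{ABS} H.~Azad, M.~Barry, G.~Seitz, \emph{On the structure of parabolic subgroups},
Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{BakStep} A.~Bak, A.~Stepanov, \emph{Subring subgroups in symplectic groups in
characteristic 2}, arXiv:1512.02289.

\bibitem{BM} Y.~Benoist, S.~Miquel, \emph{Arithmeticity of discrete subgroups containing horospherical
lattices}, Duke Math. J. \textbf{169} (2020), 1485--1539.

\bibitem{GolMikh} I.~Z.~Golubchik, A.~V.~Mikhalev, \emph{Generalized group identities in classical
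groups}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982), 96--119.

\bibitem{Gordeev} N.~L.~Gordeev, \emph{Freedom in conjugacy classes of simple algebraic groups and
identities with constants}, Algebra i Analiz \textbf{9} (1997), no.~4, 63--78.

\bibitem{Gv} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: inside a
sandwich}, arXiv:2107.01249.

\bibitem{Janssen} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy
groups}, Math. Ann. \textbf{266} (1983), 115--133.

\bibitem{Nuzhin} Ya.~N.~Nuzhin, \emph{Groups contained between groups of Lie type over different
fields}, Algebra i Logika \textbf{22} (1983), 526--541.

\bibitem{NuzhStep} Ya.~N.~Nuzhin, A.~V.~Stepanov, \emph{Subgroups of Chevalley groups of types $B_l$
and $C_l$ containing the group over a subring, and corresponding carpets}, arXiv:1812.03735.

\bibitem{Razmyslov} Yu.~P.~Razmyslov, \emph{The Jacobson radical in PI-algebras},
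Algebra i Logika \textbf{13} (1974), 337--360.

\bibitem{SV} S.~Singh, T.~N.~Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric
groups}, Duke Math. J. \textbf{163} (2014), 591--617.

\bibitem{Spaltenstein} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel},
Lecture Notes in Math. \textbf{946}, Springer, 1982.

\bibitem{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Step10} A.~Stepanov, \emph{Free product subgroups between Chevalley groups $G(\Phi,F)$ and
$G(\Phi,F[t])$}, J. Algebra \textbf{324} (2010), 1549--1557.

\bibitem{Step12} A.~Stepanov, \emph{Subring subgroups in Chevalley groups with doubly laced root
systems}, J. Algebra \textbf{362} (2012), 12--29.

\bibitem{Tits} J.~Tits, \emph{Classification of algebraic semisimple groups},
Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

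\bibitem{Tomanov} G.~M.~Tomanov, \emph{Generalized group identities in linear groups},
Math. USSR-Sb. \textbf{51} (1985), 33--46.

\bibitem{Vinberg} E.~B.~Vinberg, \emph{Rings of definition of dense subgroups of semisimple linear
groups}, Math. USSR-Izv. \textbf{5} (1971), 45--55.

\end{thebibliography}

\end{document}
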